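\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tp}{\mathsf{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Non-chaotic samples are not exponentially rare in the Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large deviation potential used in the rare events analysis of temperature chaos. Numerical data for the Sherrington-Kirkpatrick model suggested that it has a non-zero infinite volume limit. We prove that the limit is zero throughout the spin glass phase, for both binary and Gaussian couplings. For every $\epsilon<1$, the fraction of samples whose reduced chaos overlap exceeds $\epsilon$ is at least $\exp(-CN^{49/50})$.
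\end{abstract}

\maketitle

A spin glass is chaotic in temperature if its equilibrium configurations at two temperatures, with the same couplings, decorrelate as the number $N$ of spins grows. The effect was predicted in finite dimension by scaling arguments~\cite{BM,FH}. It is hard to see in disorder averages. Fernandez, Martin-Mayor, Parisi and Seoane~\cite{FMPS} therefore proposed to measure it sample by sample, and to describe the fraction of samples that are not chaotic by a large deviation potential.

For the Sherrington-Kirkpatrick (SK) model~\cite{SK}, replica computations predict a very weak chaos~\cite{RC,PR}, which early simulations did not detect~\cite{BiMa}. Billoire~\cite{Bil} applied the method of~\cite{FMPS} to systems with binary couplings and $N\le4096$. His data pointed to a potential with a non-zero limit, scaling as a power of the overlap threshold and of the temperature difference. On the rigorous side, Panchenko~\cite{Pan} proved temperature chaos for generic mixed even $p$-spin models, and Aronow and Lopatto~\cite{AL1} recently proved it for the Gaussian SK model. These theorems concern typical samples and do not determine the potential.

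In this letter we determine its limit, with a rate of convergence. The energy of $\sigma\in\{-1,1\}^N$ is $-H_J(\sigma)$, where $H_J(\sigma)=\frac12\sigma^\tp J\sigma$ and $J$ is symmetric. The entries $J_{jl}$, $j<l$, are independent, and are either uniform on $\{\pm N^{-1/2}\}$ or centered Gaussian with variance $1/N$. The field is zero and $T_c=1$. Let $q_{T_1,T_2}$ be the overlap of two independent clones at temperatures $T_1$ and $T_2$. The reduced chaos overlap and the potential of~\cite{FMPS,Bil} are
\begin{equation}
\fl X^J_{T_1,T_2}=\frac{\langle q^2_{T_1,T_2}\rangle_J}{\big(\langle q^2_{T_1,T_1}\rangle_J\langle q^2_{T_2,T_2}\rangle_J\big)^{1/2}},\qquad
\Omega^N_{T_1,T_2}(\epsilon)=-\frac1N\ln\PP[X^J_{T_1,T_2}\ge\epsilon].
\end{equation}

\begin{theorem}
Let $T_1,\dots,T_p\in(0,1)$. Take $\alpha=1/50$ for binary couplings, and any $\alpha\in(0,1/30)$ for Gaussian couplings. There is a constant $C$ such that, for every $\epsilon\in(0,1)$ and all sufficiently large $N$,
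\begin{equation}
\PP\big[X^J_{T_i,T_j}\ge\epsilon\mbox{ for all }i,j\big]\ge\exp\Big(-\frac{CN^{1-\alpha}}{(1-\epsilon)^2}\Big).
\end{equation}
In particular $0\le\Omega^N_{T_1,T_2}(\epsilon)\le C(1-\epsilon)^{-2}N^{-\alpha}$.
\end{theorem}

The potential thus vanishes in the limit, however far apart the two temperatures are and however close $\epsilon$ is to $1$. The reason is that $X^J$ is a ratio, which can be close to $1$ while all the overlaps are small. A slight upward shift of the top eigenvalue of $J$ makes the spins condense weakly along its eigenvector, at all temperatures below $T_c$ at once. The correlations transverse to this vector can then be suppressed. We show that both operations cost $o(N)$ in log-probability, first for Gaussian couplings and then for binary ones.

We begin with notation. In the Gaussian case we add independent centered Gaussian diagonal entries of variance $2/N$. This does not change the Gibbs measure, and $J$ becomes a GOE matrix, with density proportional to $\exp(-N\Tr J^2/4)$. We write $\|\cdot\|$ for the Frobenius norm and $\lambda_1\ge\dots\ge\lambda_N$ for the eigenvalues of $J$. For a probability measure $\rho$ on the spins, with entropy $S(\rho)$, put
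\[
x(\rho)=\frac{\rho(\sigma)}{\sqrt N},\qquad \Gamma(\rho)=\frac{\rho(\sigma\sigma^\tp)}{N},\qquad K(\rho)=\Gamma(\rho)-x(\rho)x(\rho)^\tp .
\]
The function $F_\beta(J)=\ln\sum_\sigma \rme^{\beta H_J(\sigma)}$ is convex in $J$, and it is the maximum over $\rho$ of $S(\rho)+\beta\rho(H_J)$. Let $\beta_i=1/T_i$ and $F_i=F_{\beta_i}$, and let $\Gamma_i$ be the matrix $\Gamma$ of the Gibbs measure at $T_i$. It is positive semidefinite with unit trace, and
\begin{equation}
\nabla F_i=\frac{\beta_iN}{2}\Gamma_i,\qquad X^J_{T_i,T_j}=\frac{\Tr\Gamma_i\Gamma_j}{\|\Gamma_i\|\,\|\Gamma_j\|}.
\end{equation}

The proof uses the following results on the Gaussian model at $\beta>1$. Let $f_\beta=\lim\EE F_\beta/N$ be the Parisi value~\cite{Gue,Tal} and $\mu$ the Parisi measure, and write $f_i=f_{\beta_i}$. Lopatto~\cite[Theorem 1.1]{Lop} proved that the support of $\mu$ is an interval $[0,q_\beta]$, and that $\mu$ has a smooth density on $[0,q_\beta)$. Moreover~\cite[Section 1.2, Step 4]{AL2},
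\begin{equation}\label{parisi}
\beta\int_0^1\mu([0,r])\,\rmd r=1,\qquad cr\le\mu([0,r])\le Cr\quad\mbox{for small }r,
\end{equation}
so the density is positive at $0$. Aronow and Lopatto~\cite[Theorems 1.4 and 1.5]{AL2} proved that, for large $N$,\footnote{They are stated there without the diagonal of $J$. The diagonal adds to $F_\beta$ a centered Gaussian variable of variance $\beta^2/2$, which only changes the constants. The exponent $6/5$ was predicted in~\cite{PR2}.}
\begin{eqnarray}
0\le f_\beta-\EE F_\beta/N\le CN^{-2/3},\label{bias}\\
\PP[F_\beta\ge N(f_\beta+z)]\le2\rme^{-cNz^{6/5}}\qquad\mbox{for }CN^{-2/3}\le z\le c.\label{tail}
\end{eqnarray}
We also use standard facts on the GOE. One has $\EE(\lambda_1-2)_+\le CN^{-1/2}$, and $\PP[\|J\|_\op>z]\le\rme^{-cNz^2}$ for $z\ge3$. With probability tending to one, every eigenvalue is within $N^{-1/2}$ of the corresponding quantile of the semicircle law~\cite{EYY}.

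Fix $\theta\in(0,1)$. From now on $c$ and $C$ denote positive constants that depend only on the temperatures and on $\alpha$, and $N$ is large depending also on $\theta$. Set
\begin{equation}
\delta=N^{-2\alpha},\qquad s=C_1\delta^2,\qquad n=(\theta\delta)^{-2},\qquad \omega=\theta^{-2}\delta^{1/2},
\end{equation}
where the constant $C_1$ is chosen below. For a unit vector $u$ let $\Pi=1-uu^\tp$. We will show that, with probability at least $\rme^{-CN\omega}$, there is a unit vector $u$ such that for all $i$
\begin{equation}\label{goal}
F_i(J)-F_i(J-suu^\tp)\ge\frac{N\delta^3}{2},\qquad \|\Pi\Gamma_i\Pi\|\le C\theta\delta .
\end{equation}

This implies the theorem. Put $a_i=u^\tp\Gamma_iu$, $v_i=\Pi\Gamma_iu$ and $V_i=\Pi\Gamma_i\Pi$. By convexity, the left side of the first inequality in (\ref{goal}) is at most $\beta_iNsa_i/2$. Hence $a_i\ge c\delta$, and $\|V_i\|\le\kappa a_i$ with $\kappa=C\theta$. Positivity of $\Gamma_i$ gives $|v_i|^2\le a_i\|V_i\|\le\kappa a_i^2$. Therefore $\|\Gamma_i\|\le(1+\kappa)a_i$ and $\Tr\Gamma_i\Gamma_j\ge(1-2\kappa)a_ia_j$, so that $X^J_{T_i,T_j}\ge1-4\kappa$. It remains to take $\theta=c(1-\epsilon)$.

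We now prove (\ref{goal}) for Gaussian couplings. The first step is to find, in a typical sample, a nearly optimal trial measure whose magnetization is small and is nearly a top eigenvector of $J$. It is a quantitative version of an ancestor state of the Parisi tree (see~\cite{CPS} for such states in the limit $N\to\infty$).

\begin{lemma}\label{anc}
Let $\beta>1$. With probability at least $1/2$ there is a measure $\rho$ such that $x=x(\rho)$ and $K=K(\rho)$ satisfy
\begin{eqnarray}
\delta/2\le|x|^2\le3\delta,\qquad \|K\|\le\delta^3/\ln N,\label{a1}\\
S(\rho)+\beta\rho(H_J)\ge N(f_\beta-C\delta^3),\label{a2}\\
x^\tp Jx\ge2|x|^2-C\delta^3.\label{a3}
\end{eqnarray}
\end{lemma}

\noindent\textit{Proof.} Let $\nu$ be the image of $\mu$ under rounding up to a multiple of $1/N$, and let $\zeta(r)=\nu([0,r])$. By (\ref{parisi}),
\begin{equation}\label{nu}
\beta\int_0^1\zeta(r)\,\rmd r=1+O(1/N),\qquad \zeta(r)\le Cr,\qquad \nu([\delta,2\delta])\ge c\delta .
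\end{equation}
The Parisi functional $\mathcal P$ is Lipschitz for the $L^1$ distance between distribution functions~\cite{Gue}, so $\mathcal P(\nu)\le f_\beta+C/N$.

We use Guerra's interpolation~\cite{Gue}, written as a joint law of couplings, fields and spins as in~\cite{AL2}. Let $t\in[0,1]$, let $B$ be a standard Brownian motion in $\mathbb R^N$, and let $\mathcal F_r$ be generated by $J$ and by $B$ up to time $r$. Put
\[
Y_r=\beta\sqrt{1-t}\,B_r,\qquad \mathcal H(\sigma)=\beta\sqrt t\,H_J(\sigma)+Y_1\cdot\sigma,\qquad \Phi_1=\ln\sum_\sigma\rme^{\mathcal H(\sigma)} .
\]
For $r=1-1/N,\dots,0$ define $\Phi_r=\zeta(r)^{-1}\ln\EE[\exp(\zeta(r)\Phi_{r+1/N})\,|\,\mathcal F_r]$, read as $\EE[\Phi_{r+1/N}|\mathcal F_r]$ if $\zeta(r)=0$. In the rest of the proof, $(J,B,\sigma)$ has the law with density
\begin{equation}\label{dens}
\exp\Big(\mathcal H(\sigma)-\int\Phi_r\,\nu(\rmd r)\Big)
\end{equation}
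with respect to the product of the GOE, Wiener and counting measures. This is the product of the normalized weights $\exp(\zeta(r)(\Phi_{r+1/N}-\Phi_r))$ and the Gibbs weight $\exp(\mathcal H(\sigma)-\Phi_1)$. In particular $J$ is still a GOE matrix.

Let $\rho_r$ be the law of $\sigma$ given $\mathcal F_r$. Differentiating the recursion gives $\nabla_J\Phi_r=\frac12\beta\sqrt t\,N\,\Gamma(\rho_r)$ and $\nabla_{Y_r}\Phi_r=\rho_r(\sigma)$. Let $R_r$ be the overlap of two independent draws from $\rho_r$, and let $d_t(r)^2=\EE(R_r-r)^2$. Guerra's sum rule reads
\begin{equation}
\mathcal P(\nu)-\frac{\EE F_\beta}{N}=\frac{\beta^2}{4}\int_0^1\rmd t\int d_t(r)^2\,\nu(\rmd r).
\end{equation}
By (\ref{bias}) and (\ref{nu}), we can choose $t\in[1-\delta^3,1]$, and then an atom $q\in[\delta,2\delta]$ of $\nu$, such that
\begin{equation}\label{dsmall}
d_t(q)+\int d_t(r)\,\nu(\rmd r)\le CN^{-1/3}\delta^{-2}=o(\delta^3/\ln N).
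\end{equation}
The last step uses $\alpha<1/30$. We take $\rho=\rho_q$. Then
\begin{equation}\label{m1}
\EE\big[(|x|^2-q)^2+2x^\tp Kx+\|K\|^2\big]=d_t(q)^2 .
\end{equation}

Next we bound the free energy of $\rho$. Integration by parts in (\ref{dens}), along the shift $B_r\to B_r+hr\sigma$, gives
\[
\EE\,Y_1\cdot\sigma=\beta^2(1-t)\Big(N-\int r\,\EE|\rho_r(\sigma)|^2\,\nu(\rmd r)\Big)\le\beta^2N\delta^3 .
\]
Spin reversal symmetry gives $\Phi_1\ge F_{\beta\sqrt t}(J)$. Since $\rho=\EE[\rho_1|\mathcal F_q]$ and the entropy is concave,
\[
\EE[S(\rho)+\beta\sqrt t\,\rho(H_J)]\ge\EE[\Phi_1-Y_1\cdot\sigma]\ge\EE F_{\beta\sqrt t}-\beta^2N\delta^3 .
\]
As $|H_J|\le N\|J\|_\op/2$, replacing $\sqrt t$ by $1$ costs $O(N\delta^3)$. Thus
\begin{equation}\label{m2}
\EE[F_\beta(J)-S(\rho)-\beta\rho(H_J)]\le CN\delta^3 .
\end{equation}

Finally we compute the energy of $x$. Given $\mathcal F_q$, draw two independent continuations $(B^1,\sigma^1)$ and $(B^2,\sigma^2)$. The logarithm of the joint density is
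\[
\fl\mathcal H^1(\sigma^1)+\mathcal H^2(\sigma^2)-\zeta(q)\Phi_q-\int_{[0,q]}\Phi_r\,\nu(\rmd r)-\int_{(q,1]}(\Phi^1_r+\Phi^2_r)\,\nu(\rmd r).
\]
We have $\EE\,x^\tp Jx=\EE(\sigma^1)^\tp J\sigma^2/N$, and integration by parts in $J$ gives
\[
\fl\EE\,x^\tp Jx=\beta\sqrt t\,\Big(2\EE R_q-\zeta(q)\Lambda_q-\int_{[0,q]}\Lambda_r\,\nu(\rmd r)-2\int_{(q,1]}\Lambda_r\,\nu(\rmd r)\Big).
\]
Here $\Lambda_r=\EE(\sigma^1\cdot\sigma^3)(\sigma^2\cdot\sigma^3)/N^2$, and $\sigma^3$ is a new draw from the measure $\rho_r$ of the first continuation. The two overlaps in $\Lambda_r$ have the laws of $R_r$ and $R_{\min(r,q)}$. Hence $\Lambda_r=r\min(r,q)+O(d_t(r)+d_t(q))$. Using (\ref{dsmall}), integrating by parts in $r$, and then using (\ref{nu}), we find
\[
\EE\,x^\tp Jx=2\beta\sqrt t\int_0^1\min(r,q)\,\zeta(r)\,\rmd r+O(\delta^3)=2q+O(\delta^3).
\]
Since $\EE\lambda_1|x|^2\le2q+2d_t(q)+\EE(\lambda_1-2)_+$, it follows that
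\begin{equation}\label{m3}
\EE[\lambda_1|x|^2-x^\tp Jx]\le C\delta^3 .
\end{equation}

The random variables in (\ref{m1}), (\ref{m2}) and (\ref{m3}) are non-negative. With probability at least $17/20$, none exceeds twenty times its mean. With probability tending to one we also have $\lambda_1\ge2-\delta^2$, and $F_\beta\ge N(f_\beta-\delta^3)$ by (\ref{bias}) and Gaussian concentration. Together these give (\ref{a1})--(\ref{a3}). \hfill$\square$

\medskip
The vector $x$ depends on the temperature, but the histogram of its components is nearly Gaussian at every temperature. To state this, let $g$ be a standard Gaussian vector in $\mathbb R^N$. There is a unit vector whose orbit $\mathcal O$ under permutations of the coordinates satisfies $\EE\,\dist(g/\sqrt N,\mathcal O)\le CN^{-1/4}$. Indeed, the squared quadratic Wasserstein distance between the empirical measures of $g$ and of an independent copy $g'$ has mean $O(N^{-1/2})$~\cite{FG}, so one can take $g'/|g'|$ for a suitable realization of $g'$.

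\begin{lemma}\label{hist}
With probability tending to one, every unit vector $v$ satisfies $v^\tp Jv\le2-\dist(v,\mathcal O)^2+\delta^2$.
\end{lemma}

\noindent\textit{Proof.} Let $\psi(v)=\max_{w\in\mathcal O}v\cdot w$, so that $2\psi(v)=2-\dist(v,\mathcal O)^2$. For unit vectors, $\EE(v^\tp Jv-w^\tp Jw)^2\le4|v-w|^2/N$. The Sudakov-Fernique inequality then gives
\[
\fl\EE\sup_v\,[v^\tp Jv-2\psi(v)]\le2\,\EE\sup_v\,[g\cdot v/\sqrt N-\psi(v)]\le2\,\EE\,\dist(g/\sqrt N,\mathcal O)=o(\delta^2).
\]
The supremum on the left has Gaussian fluctuations of order at most $N^{-1/2}=o(\delta^2)$. \hfill$\square$

\medskip
We can now transport the trial measure onto the top eigenvector of an atypical sample. This uses an idea of Subag~\cite{Sub} and of Chen, Panchenko and Subag~\cite{CPS}: once the energy of the magnetization is removed, the remaining free energy concentrates uniformly in the magnetization.

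\begin{lemma}\label{low}
There is a constant $C_0$ such that the following holds outside an event of probability $\rme^{-cN}$. If $J$ has a unit eigenvector $u$ with eigenvalue $\lambda\ge2$ and $\dist(u,\mathcal O)\le2\delta$, then for all $i$
\begin{equation}
F_i(J)\ge N\big(f_i+(\lambda-2)\delta/6-C_0\delta^3\big).
\end{equation}
\end{lemma}

\noindent\textit{Proof.} Fix $\beta=\beta_i$. Let $\mathcal Y$ be the set of points of $N^{-3/2}\mathbb Z^N$ in the unit ball. It is permutation invariant, has at most $\rme^{2N\ln N}$ points, and is $1/N$-dense in the ball. For $y\in\mathcal Y$ define
\[
\fl\Theta_J(y)=\sup\Big\{S(\rho)+\frac{\beta N}{2}\Tr JK(\rho)\ :\ |x(\rho)-y|\le\frac1N,\ \|K(\rho)\|\le\frac{\delta^3}{\ln N}\Big\},
\]
discarding the points $y$ for which no $\rho$ qualifies. The mean $\EE\Theta_J(y)$ is invariant under permutations of $y$. Each term in the supremum is Gaussian, with variance at most $\beta^2N\delta^6/(2\ln^2N)$. By Gaussian concentration and a union bound, outside an event of probability $\rme^{-cN}$,
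\begin{equation}\label{unif}
\|J\|_\op\le3,\qquad|\Theta_J(y)-\EE\Theta_J(y)|\le N\delta^3\quad\mbox{for all }y.
\end{equation}

Choose one sample that satisfies (\ref{unif}), $\lambda_1\le2+\delta^2$, and the conclusions of Lemmas~\ref{anc} and~\ref{hist}. Let $y\in\mathcal Y$ be within $1/N$ of its vector $x$. By (\ref{a3}) and Lemma~\ref{hist}, $\dist(x/|x|,\mathcal O)\le C\delta$. By (\ref{a2}), $\Theta_J(y)\ge N(f_\beta-\beta\lambda_1|x|^2/2-C\delta^3)$. We have thus found a deterministic $y$ with
\[
\fl\delta/3\le|y|^2\le4\delta,\qquad\dist(y/|y|,\mathcal O)\le C\delta,\qquad\EE\Theta_J(y)\ge N(f_\beta-\beta|y|^2-C\delta^3).
\]

Now take any $J$ satisfying (\ref{unif}), with an eigenvector $u$ as in the statement. After permuting $y$ we have $|y/|y|-u|\le C\delta$. Every $x'$ within $1/N$ of $y$ then satisfies $|\Pi x'|^2\le C\delta^3$. Because $u$ is an eigenvector,
\[
x'^\tp Jx'\ge\lambda|x'|^2-6|\Pi x'|^2\ge\lambda|y|^2-C\delta^3 .
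\]
The variational principle gives $F_\beta(J)\ge\Theta_J(y)+\frac12\beta N(\lambda|y|^2-C\delta^3)$, and the lemma follows from (\ref{unif}). \hfill$\square$

\medskip
We fix $C_1=12(C_0+3)$ and let $u$ be the top eigenvector of $J$, with the sign that brings it closest to $\mathcal O$. Define the event
\[
\mathcal B=\{\lambda_1\ge2+s/2,\ \dist(u,\mathcal O)\le2\delta\}.
\]

\begin{lemma}\label{spike}
With probability at least $\rme^{-CN\delta^3}$, the event $\mathcal B$ occurs and, for all $i$,
\begin{equation}\label{sp}
F_i(J-suu^\tp)\le N(f_i+\delta^3),\qquad F_i(J)\le N(f_i+C\delta^{5/2}).
\end{equation}
\end{lemma}

\noindent\textit{Proof.} With probability tending to one, a GOE matrix satisfies $F_i\le N(f_i+\delta^3)$ for all $i$, $|\lambda_1-2|\le\delta^2$, $\dist(u,\mathcal O)\le2\delta$ (by Lemma~\ref{hist}), and
\[
\frac1N\sum_{j\ge2}\frac1{\lambda_1+s-\lambda_j}\ge1-C\delta .
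\]
The last bound follows from the location of the eigenvalues, since the Stieltjes transform of the semicircle law at $2+2s$ is $1-O(\sqrt s)$.

As in the large deviation theory of the top eigenvalue~\cite{BDG}, we shift $\lambda_1$ to $\lambda_1+s$ and keep the other eigenvalues and all eigenvectors fixed. The eigenvectors are independent of the eigenvalues. On the event just described, the joint density of the eigenvalues is multiplied by
\[
\rme^{-N(2\lambda_1s+s^2)/4}\prod_{j\ge2}\Big(1+\frac{s}{\lambda_1-\lambda_j}\Big)\ge\rme^{-CN\delta^3},
\]
where we used $\ln(1+z)\ge z/(1+z)$. The shifted event therefore has probability at least $\frac12\rme^{-CN\delta^3}$. It is contained in $\mathcal B$, and the first inequality of (\ref{sp}) holds on it. By (\ref{tail}), with $z$ a large multiple of $\delta^{5/2}$, the second inequality fails on at most half of it. \hfill$\square$

\medskip
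It remains to suppress the transverse correlations. We do this by weighting the samples with a negative power of the partition functions, as in partial annealing with a negative number of replicas~\cite{DFM}. Define
\[
\fl U(J)=\sum_i\Big[n\big(F_i(J)-Nf_i\big)_++\delta^{-3}\big(F_i(J-suu^\tp)-Nf_i-N\delta^3\big)_+\Big],
\]
and let $\rmd\QQ=\mathcal Z^{-1}\mathbf 1_{\mathcal B}\,\rme^{-U}\rmd\PP$ be the normalized tilted law. Since $n\delta^{5/2}=\omega$, Lemma~\ref{spike} gives $\mathcal Z\ge\rme^{-CN\omega}$. Since $U\ge0$, we have $\rmd\QQ/\rmd\PP\le\rme^{CN\omega}$.

Recall that $\omega\to0$. Consequently $\EE_\QQ\|J\|_\op\le4$, and the exceptional event of Lemma~\ref{low} has $\QQ$-probability $o(1)$. The same is true of the event $F_i(J-suu^\tp)>N(f_i+2\delta^3)$, because $U\ge N$ on it. By the choice of $C_1$, with $\QQ$-probability tending to one we have, for all $i$,
\begin{equation}\label{gain}
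F_i(J)\ge N(f_i+3\delta^3),\qquad F_i(J)-F_i(J-suu^\tp)\ge N\delta^3 .
\end{equation}

Now condition on $\lambda_1$ and $u$, and let $W$ be the restriction of $J$ to $u^\perp$. Under $\QQ$, its density on the set $W<\lambda_1$ is proportional to
\[
\rme^{-N\Tr W^2/4-\tilde U(W)},\qquad\tilde U=U-\ln\det(\lambda_1-W).
\]
This density is locally Lipschitz and vanishes on the boundary. We can therefore integrate by parts against the vector field $V_i=\Pi\Gamma_i\Pi$:
\begin{equation}\label{ibp}
\frac N2\,\EE_\QQ\Tr WV_i+\EE_\QQ\Tr V_i\nabla_W\tilde U=\EE_\QQ\,\mathrm{div}_WV_i .
\end{equation}
The divergence equals $\frac12\beta_iN(\langle|\Pi\sigma|^4\rangle/N^2-\|V_i\|^2)$, which is at most $\beta_iN/2$. Also $\Tr WV_i\ge-\|J\|_\op$.

Every term of $\nabla_W\tilde U$ is positive semidefinite, including the term $(\lambda_1-W)^{-1}$ from the determinant. One of the terms is $\frac12n\beta_iN\mathbf 1_{\{F_i>Nf_i\}}V_i$. Dropping all the others in (\ref{ibp}) gives
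\begin{equation}
\EE_\QQ\big[\mathbf 1_{\{F_i>Nf_i\}}\|V_i\|^2\big]\le\frac{\beta_i+4}{\beta_in}\le5(\theta\delta)^2 .
\end{equation}
By Markov's inequality, with $\QQ$-probability at least $1/2$, (\ref{gain}) holds and $\|V_i\|\le C\theta\delta$ for all $i$. This event has $\PP$-probability at least $\mathcal Z/2$. We have proved (\ref{goal}) for Gaussian couplings, with $N\delta^3$ in place of $N\delta^3/2$.

We turn to binary couplings, for which $\delta=N^{-1/25}$. The Gaussian result is available at this value of $\delta$. We first express it in terms of free energies only, which can be transferred by Lindeberg's method (see~\cite{CH} for its use in the SK model).

Put $\eta=\delta^6/\ln N$ and $k=\lceil n\rceil$. Let $\mathcal U$ be a $1/N$-net of the unit sphere with at most $(3N)^N$ points. For $k$ configurations write $\bar\Gamma=(kN)^{-1}\sum_a\sigma^a(\sigma^a)^\tp$. For $u\in\mathcal U$, let $\mathcal K_u$ be the set of $k$-tuples with $\|\Pi\bar\Gamma\Pi\|\le C_2\theta\delta$, where $C_2$ is a large constant. For independent draws from any measure $\rho$,
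\begin{equation}\label{iid}
\rho^{\otimes k}\big(\|\Pi\bar\Gamma\Pi\|^2\big)\le\|\Pi\Gamma(\rho)\Pi\|^2+1/k .
\end{equation}
Taking $\rho$ uniform shows that $\mathcal K_u$ is not empty. Define
\begin{eqnarray*}
F_i^u(J)=\frac1k\ln\sum_{\mathcal K_u}\exp\Big(\beta_i\sum_aH_J(\sigma^a)\Big),\\
D(J)=\min_{u\in\mathcal U}\max_i\max\big\{F_i(J)-F_i^u(J),\ N\delta^3-F_i(J)+F_i(J-suu^\tp)\big\}.
\end{eqnarray*}
Since $F_i^u\le F_i$, we have $D\ge0$. The function $D$ does not depend on the diagonal of $J$.

\begin{lemma}\label{lind}
For binary couplings, $\PP[D\le CN\eta]\ge\rme^{-CN\omega}$.
\end{lemma}

\noindent\textit{Proof.} On the Gaussian event constructed above, replace $u$ by the nearest point of $\mathcal U$. This changes $F_i(J-suu^\tp)$ by at most $\beta_is\le1$, and $\|\Pi\Gamma_i\Pi\|$ by at most $4/N$. By (\ref{iid}), $k$ independent clones lie in $\mathcal K_u$ with Gibbs probability at least $1/2$, so $F_i-F_i^u\le1$. Thus $D\le1$ with Gaussian probability at least $\rme^{-CN\omega}$.

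Let $M=3\eta^{-1}\ln N$ and $L=\omega/\eta$, so that $k,L\le M\le\sqrt N$. For each $u$, let $\varphi$ run over the $2p$ functions inside the maxima that define $D$, and put
\[
\tilde D=-\frac1M\ln\sum_{u\in\mathcal U}\Big(\sum_\varphi\rme^{M\varphi}\Big)^{-1}.
\]
Then $|\tilde D-D|\le N\eta$. For $1\le m\le4$, the $m$th derivative of each $\varphi$ in a single coupling is bounded by $Ck^{m-1}\le CM^{m-1}$. A bound of the form $CM^{m-1}$ is preserved by the operation $M^{-1}\ln\sum\exp(M\,\cdot)$, so it also holds for $\tilde D$. As a function of one coupling $z$, the quantity $h=\rme^{-L\tilde D}$ therefore satisfies
\[
|\ln h(z)-\ln h(0)|\le CM|z|,\qquad|h''''(z)|\le CM^4h(z).
\]
The binary and Gaussian laws have the same first three moments. By Taylor's formula, replacing one coupling multiplies $\EE h$ by $1+O(M^4/N^2)$. Replacing all of them changes $\ln\EE h$ by at most $CM^4\le CN^{24/25}\ln^8N\le N\omega$.

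Since $LN\eta=N\omega$, we obtain $\EE\,\rme^{-LD}\ge\rme^{-C_3N\omega}$ for binary couplings, for some constant $C_3$. Samples with $D>(C_3+1)N\eta$ contribute at most $\rme^{-(C_3+1)N\omega}$ to this expectation, and $D\ge0$. The lemma follows. \hfill$\square$

\medskip
Lemma~\ref{lind} provides nearly optimal measures with small transverse correlations. We need the Gibbs measures themselves to have this property, and we obtain it by flipping a small fraction of the couplings.

By Hoeffding's inequality, $\max_\sigma|H_J(\sigma)|\le2N$ outside an event of probability $\rme^{-N}$. Fix a binary sample with this property and with $D\le CN\eta$, and let $u$ attain the minimum in $D$. Let $\Gamma_i^*$ be the average of $\bar\Gamma$ with the weights that define $F_i^u(J)$. Then $\|\Pi\Gamma_i^*\Pi\|\le C_2\theta\delta$. For symmetric $A$ with zero diagonal, consider the convex function
\[
G(A)=\sum_i\Big[F_i(J+A)-F_i(J)-\frac{\beta_iN}{2}\Tr A\Gamma_i^*\Big].
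\]
Jensen's inequality gives $F_i(J+A)\ge F_i^u(J+A)\ge F_i^u(J)+\frac12\beta_iN\Tr A\Gamma_i^*$. Hence
\begin{equation}\label{G}
-CN\eta\le G(A)\le C\max_\sigma|H_A(\sigma)|,\qquad G(0)=0 .
\end{equation}

Let $\PP'$ be the law under which the entries $A_{jl}$, $j<l$, are independent, equal to $-2J_{jl}$ with probability $\eta$ and to $0$ otherwise. For each $\sigma$, the variable $H_A(\sigma)$ has mean $-2\eta H_J(\sigma)$ and variance at most $2N\eta$. Bernstein's inequality and a union bound over $\sigma$ give
\begin{equation}\label{bern}
\PP'\big[\max_\sigma|H_A(\sigma)|>5N\sqrt\eta\,\big]\le\rme^{-N}.
\end{equation}
Let $\QQ'$ be the probability measure proportional to $\rme^{-nG}\PP'$. Since $n\sqrt\eta\le\omega$, (\ref{G}) and (\ref{bern}) imply $\rmd\QQ'/\rmd\PP'\le\rme^{CN\omega}$. The event in (\ref{bern}) thus has $\QQ'$-probability $o(1)$. Outside it, $J+A$ satisfies the first inequality of (\ref{goal}), because $D\le CN\eta$ and $\sqrt\eta=o(\delta^3)$.

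For the second inequality we integrate by parts on the hypercube of couplings. Put
\[
g_{jl}=\frac{\partial G}{\partial A_{jl}}=N\sum_i\beta_i\big(\Gamma_i(J+A)-\Gamma_i^*\big)_{jl}.
\]
Both $g_{jl}$ and its derivative in $A_{jl}$ are bounded by $C$. Given all the other entries, flipping $J_{jl}$ changes $G$ by $z=-2J_{jl}g_{jl}+O(1/N)$, at whichever of the two states $g_{jl}$ is evaluated. The conditional $\QQ'$-probability of the flip is
\[
\frac{\eta\rme^{-nz}}{1-\eta+\eta\rme^{-nz}}=\eta\big[1+2(1-\eta)nJ_{jl}g_{jl}+O(n^2/N)\big].
\]
Using $n^2\le\sqrt N$, we get
\[
\EE_{\QQ'}A_{jl}g_{jl}=-2\eta J_{jl}\,\EE_{\QQ'}g_{jl}-\frac{4\eta(1-\eta)n}{N}\,\EE_{\QQ'}g_{jl}^2+O(\eta/N).
\]

We sum this over $j<l$. By convexity and (\ref{G}), $\sum A_{jl}g_{jl}\ge G(A)\ge-CN\eta$. The sum $\sum J_{jl}g_{jl}$ is a bounded combination of averages of $H_J$, so it is $O(N)$. Therefore $\EE_{\QQ'}\sum g_{jl}^2\le CN^2/n$. The matrices $\Gamma_i(J+A)$ and $\Gamma_i^*$ have the same diagonal, so
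\begin{equation}
\EE_{\QQ'}\Big\|\sum_i\beta_i\big(\Gamma_i(J+A)-\Gamma_i^*\big)\Big\|^2\le C(\theta\delta)^2 .
\end{equation}
With $\QQ'$-probability at least $3/4$, we then have $\|\sum_i\beta_i\Pi\Gamma_i(J+A)\Pi\|\le C\theta\delta$. The terms of this sum are positive semidefinite, so each of them obeys the same bound.

Thus $J+A$ satisfies (\ref{goal}) with $\QQ'$-probability at least $1/2$, and so with $\PP'$-probability at least $\rme^{-CN\omega}$. Independent flips preserve the uniform law on binary samples. Averaging over the samples $J$ provided by Lemma~\ref{lind} proves (\ref{goal}) for binary couplings, and completes the proof of the theorem.

The theorem does not contradict temperature chaos. For Gaussian couplings and $T_1\ne T_2$, Aronow and Lopatto~\cite{AL1} show that $\langle q^2_{T_1,T_2}\rangle_J\to0$ in probability. They also show that the overlap distribution of a sample converges in law to that of a Ruelle cascade, whose second moment is almost surely positive below $T_c$. Hence $X^J_{T_1,T_2}\to0$ in probability. Combining this with the theorem gives, for distinct $T_1,T_2<1$ and every $\epsilon\in(0,1)$,
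\begin{equation}
1\ll N\,\Omega^N_{T_1,T_2}(\epsilon)\le N^{29/30+o(1)} .
\end{equation}

There is no conflict with the coupled replica potential of~\cite{RC,PR} either. That potential is the cost of a fixed non-zero overlap, whereas the samples built here are obtained from a condensate whose size we only require to be of order $\delta\to0$. Finally, the theorem is asymptotic, and it is compatible with the slow size dependence seen in~\cite{Bil} for $N\le4096$. It shows that the plateau observed there cannot be the infinite volume limit.

In conclusion, the large deviation potential of the reduced chaos overlap tends to zero in the whole spin glass phase of the SK model, at least as fast as a power of $N$. The fraction of non-chaotic samples decays more slowly than any exponential, and this remains true if one requires the absence of chaos at any finite number of temperatures at once. We do not expect the exponents $49/50$ and $29/30$ to be optimal, and we have not proved a matching upper bound on this fraction. A rare events analysis of the SK model should therefore treat the growth exponent of $-\ln\PP[X^J\ge\epsilon]$ as an unknown smaller than one.

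\end{document}
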